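\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Prescribing volume and Dirichlet eigenvalues]
{A short proof that the volume and finitely many Dirichlet eigenvalues can be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of He and Wang: on a compact connected manifold of dimension $n\ge3$ with non-empty boundary, any numbers $0<a_1<a_2\le\cdots\le a_N$ are the first $N$ Dirichlet eigenvalues of a metric of any given volume. The metric is defined by one formula containing a matrix parameter, which is selected by Brouwer's theorem. No spectral convergence theorem is needed, and the metric can be taken in any conformal class.
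\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $n$ with non-empty smooth boundary. Each Riemannian metric $g$ on $M$ determines a sequence of Dirichlet eigenvalues
\[
0<\lambda_1^{\mathcal D}(M,g)<\lambda_2^{\mathcal D}(M,g)\le\lambda_3^{\mathcal D}(M,g)\le\cdots\to\infty .
\]
Weyl's law ties the growth of this sequence to the volume, and one may ask whether its first terms are subject to any constraint.

For closed manifolds of dimension at least $3$, Y. Colin de Verdi\`ere \cite{CV87} proved that finitely many non-zero eigenvalues can be chosen freely, and J. Lohkamp \cite{Lo} showed that the volume can be chosen as well. The Dirichlet case was settled by X. He and Z. Wang \cite{HW}, who thereby answered a question on multiplicities from \cite{HKP}. Their proof passes from a weighted graph to a hyperbolic surface, then to a thin neighborhood of that surface in $M$, then to $M$, and finally to $M$ with a cuboid attached. Each of these four passages needs a convergence theorem for eigenspaces, and the last two produce singular metrics that have to be smoothed.

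We shall go from the graph to $M$ directly. This proves the theorem of \cite{HW}, with the additional conclusion that the conformal class is arbitrary.

\begin{theorem}\label{main}
Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n\ge3$ with non-empty smooth boundary. Given $0<a_1<a_2\le\cdots\le a_N$ and $V>0$, there is a smooth metric $g$ conformal to $g_0$ with
\[
\Vol(M,g)=V\qquad\text{and}\qquad\lambda_k^{\mathcal D}(M,g)=a_k\quad(1\le k\le N).
\]
\end{theorem}

The proof has three steps. First we write down a graph Laplacian $A$ with eigenvalues $a_1,\dots,a_N$. Next, for each symmetric matrix $W$ near $A$, we use bump functions to build a conductivity on $M$ for which the capacity matrix of $N$ fixed balls is nearly $W$. Finally we add a unit mass on each ball and put the missing volume next to $\partial M$. This gives the metric $g_W$ in \eqref{metric}, which is smooth and has volume exactly $V$. Whether $\lambda_k^{\mathcal D}(M,g_W)=a_k$ is decided exactly by an $N\times N$ matrix, defined by a minimization problem. One test function bounds this matrix from above, the Poincar\'e and Sobolev inequalities bound it from below, and Brouwer's theorem then selects $W$. In particular we never estimate an eigenfunction or compare two eigenspaces.

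Several of these ideas come from earlier work. The use of complete graphs, the shrinking of the metric away from a model, and the topological stability argument, which goes back to V. Arnol'd \cite{Ar}, belong to the method of \cite{CV86,CV87,CV88,CC}. Our graph is that of \cite{HW} with its boundary vertices identified. The Dirichlet condition is used to absorb volume in \cite{HW}, and P. Jammes \cite{Ja} had shown that $\lambda_1^{\mathcal D}\Vol^{2/n}$ is unbounded in every conformal class. The role of the capacity matrix is familiar from the theory of high-contrast resonators \cite{ADH}. The closest construction to our Section \ref{sec:cond} is due to Z. Chen, C.-G. Long and S. Zhang \cite{CLZ}. They encode edge weights in a density on fixed tubes joining balls centered on the moment curve, and combine this with spectral approximation and Brouwer's theorem to prescribe the multiplicities, though not the values, of Dirichlet eigenvalues of star-shaped domains. What we add is the formula \eqref{metric} and the replacement of spectral convergence by the two lemmas of Section \ref{sec:tools}.

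We remark that within a conformal class, He and Wang \cite{HW2} prescribed either the multiplicities, or the volume together with simple eigenvalues. Theorem \ref{main} contains both of these results for the Dirichlet problem. It does not extend to surfaces, where the topology bounds the multiplicities; see for instance \cite{Be}.

Section \ref{sec:tools} contains the two general lemmas. The graph is constructed in Section \ref{sec:graph} and the conductivity in Section \ref{sec:cond}. In Section \ref{sec:metric} we define the metric and prove Theorem \ref{main}.

\section{Spectral reduction and stability}\label{sec:tools}

Integrals, norms and volumes refer to $g_0$ unless another metric is indicated. We write $H=H_0^1(M)$, and call a quadratic form $q$ on $H$ \textbf{coercive} if $q(u)\ge c\int_M|du|^2$ for some $c>0$. Quadratic forms on $\mathbb R^N$ are identified with symmetric matrices. For such a matrix $F$, we denote by $\|F\|$ its operator norm and by $\lambda_1(F)\le\cdots\le\lambda_N(F)$ its eigenvalues.

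Apart from the expansion in eigenfunctions, the min-max principle and Brouwer's fixed point theorem, we use only the following textbook facts (see \cite[Chapter 5]{Ev}). Here $B$ is a closed coordinate ball in the interior of $M$.
\begin{itemize}
\item (Sobolev) $\|u\|^2_{L^{2n/(n-2)}}\le C\int_M|du|^2$ for $u\in H$.
\item (Poincar\'e) $\|u-\bar u\|^2_{H^1(B)}\le C\int_B|du|^2$ for $u\in H^1(B)$ with mean value $\bar u$.
\item (Extension) There is a bounded extension operator $H^1(B)\to H$ whose values are supported in any given neighborhood of $B$.
\item (Density) On a smooth domain $\Omega\subset M$, an $H^1$ function with zero trace is an $H^1$ limit of functions in $C_c^\infty(\Omega)$.
\end{itemize}

\subsection{Spectral reduction}

The first lemma is a form of the classical inertia formula for Schur complements \cite{Ha}.

\begin{lemma}\label{reduction}
Let $g$ be a metric on $M$, let $a,c>0$, and let $P:H\to\mathbb R^N$ be a bounded linear surjection. Suppose that
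\[
q(u)=c\int_M\big(|du|_g^2-au^2\big)\,\mathrm dV_g+a|Pu|^2
\]
is coercive. Then $F(x)=\min\{q(u):Pu=x\}$ is a quadratic form on $\mathbb R^N$, and for $1\le k\le N$,
\[
\lambda_k^{\mathcal D}(M,g)=a\iff\lambda_k(F)=a .
\]
\end{lemma}

\begin{proof}
Put $b(u)=q(u)-a|Pu|^2$. Expanding in eigenfunctions, we see that the negative index of $b$ is the number of Dirichlet eigenvalues less than $a$, and its nullity is the number of those equal to $a$.

The form $q$ makes $H$ a Hilbert space. Let $E$ be the $q$-orthogonal complement of $\ker P$, so that $P:E\to\mathbb R^N$ is an isomorphism. For $u\in E$ and $z\in\ker P$ we have $q(u+z)=q(u)+q(z)$. Hence $F(Pu)=q(u)$, so $F$ is a quadratic form, and
\[
b(u+z)=\big(F(Pu)-a|Pu|^2\big)+q(z).
\]
Since $q$ is positive definite, $b$ has the same negative index and nullity as $F-aI$. Thus $F$ and the Dirichlet Laplacian have equally many eigenvalues less than $a$, and equally many equal to $a$.
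\end{proof}

\subsection{Stability}

The matrix $F$ above depends on $a$. The second lemma handles all the required values of $a$ at once.

\begin{lemma}\label{stability}
Let $A$ be a symmetric matrix with eigenvalues $a_1\le\cdots\le a_N$, and let $r>0$ be such that distinct elements of the set $\Lambda=\{a_1,\dots,a_N\}$ differ by at least $3r$. Let $\mathcal K$ be the set of symmetric matrices $W$ with $\|W-A\|\le r$. Suppose that for each $a\in\Lambda$ we are given symmetric matrices $F_{a,W}$, continuous in $W\in\mathcal K$, with
\[
\|F_{a,W}-W\|\le r/2 .
\]
Then there is $W\in\mathcal K$ such that $\lambda_k(F_{a_k,W})=a_k$ for all $1\le k\le N$.
\end{lemma}

\begin{proof}
Let $E_a=\ker(A-aI)$. Let $\mathcal X$ be the compact convex set of matrices $X=\bigoplus_{a\in\Lambda}X_a$, where $X_a$ is a symmetric operator on $E_a$ with $\|X_a\|\le r$. For $W=A+X$, write
\[
F_{a,W}-aI=\begin{pmatrix}X_a+D_a&Y_a\\ Y_a^{T}&Z_a\end{pmatrix}
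\qquad\text{on }E_a\oplus E_a^\perp .
\]
Here $D_a$ and $Y_a$ are blocks of $F_{a,W}-W$, so their norms are at most $r/2$. The block $Z_a$ is within $3r/2$ of $(A-aI)|_{E_a^\perp}$, so it is invertible and $\|Z_a^{-1}\|\le1/r$. Therefore $\|Y_aZ_a^{-1}Y_a^T-D_a\|\le r/4+r/2$, and
\[
X\longmapsto\bigoplus_{a\in\Lambda}\big(Y_aZ_a^{-1}Y_a^T-D_a\big)
\]
maps $\mathcal X$ continuously into itself. By Brouwer's theorem it has a fixed point.

At this point $F_{a,W}-aI$ annihilates $(\xi,-Z_a^{-1}Y_a^T\xi)$ for every $\xi\in E_a$. So $\lambda_k(F_{a,W})=a$ for at least $\dim E_a$ indices $k$. By min-max, $|\lambda_k(F_{a,W})-a_k|\le3r/2$, so each of these indices satisfies $a_k=a$. There are exactly $\dim E_a$ indices with $a_k=a$, and the lemma follows.
\end{proof}

\section{Constructing a graph with the given eigenvalues}\label{sec:graph}

Consider the complete graph on the vertices $0,1,\dots,N$, with $0$ as its boundary vertex. For $x\in\mathbb R^N$ we always set $x_0=0$. The $N(N+1)/2$ forms $(x_i-x_j)^2$, $0\le i<j\le N$, span the space of quadratic forms on $\mathbb R^N$, and hence are a basis of it. So every form can be written as
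\[
W(x)=\sum_{0\le i<j\le N}w_{ij}(x_i-x_j)^2,
\]
with \textbf{weights} $w_{ij}$ depending linearly on $W$. The next lemma is known \cite{CV88,HW}. We prove it by an explicit formula of Soules type (cf. \cite{DLV}).

\begin{lemma}\label{graph}
For any $0<a_1<a_2\le\cdots\le a_N$ there is a form $A$ with eigenvalues $a_1,\dots,a_N$ all of whose weights are positive.
\end{lemma}

\begin{proof}
Let $L_0=\mathbb R^N$, and for $1\le k\le N$ let $\Pi_k$ be the orthogonal projection onto
\[
L_k=\{x:\ x_i=0\text{ for }i<k,\quad x_k+\cdots+x_N=0\}.
\]
These spaces decrease and $\dim L_k=N-k$. The matrix
\[
A=a_1I+\sum_{k=1}^{N-1}(a_{k+1}-a_k)\Pi_k
\]
acts as multiplication by $a_k$ on the line $L_{k-1}\cap L_k^\perp$. Since
\[
\langle\Pi_kx,x\rangle=\frac1{N-k+1}\sum_{k\le i<j\le N}(x_i-x_j)^2,
\]
its weights satisfy $w_{0j}=a_1>0$, and $w_{ij}\ge(a_2-a_1)/N>0$ for $i\ge1$.
\end{proof}

From now on we fix this $A$ and take $\Lambda$, $r$, $\mathcal K$ as in Lemma \ref{stability}, with $r$ so small that every $W\in\mathcal K$ has positive weights.

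\section{Constructing a conductivity with the given capacities}\label{sec:cond}

We first draw the graph in $M$. Use a boundary chart to identify an open subset of $M$ with $\{y\in\mathbb R^n:y_3\ge0\}$, and put $p_j=(j,j^2,j^3,0,\dots,0)$ for $1\le j\le N$. Join each $p_j$ by straight segments to the other points $p_i$ and to the boundary point $(j,j^2,0,\dots,0)$. Any four or fewer of the $p_j$ are affinely independent, and no three of the points $(j,j^2)$ are collinear. So two segments can meet only at a common endpoint $p_j$.

Let $B_0=\partial M$, and let $B_1,\dots,B_N$ be closed coordinate balls centered at $p_1,\dots,p_N$. We take them so small that $B_0,\dots,B_N$ are disjoint and each ball meets only the segments that end at its center. Removing the open balls from the segments leaves disjoint compact segments $\gamma_{ij}$ from $B_i$ to $B_j$, for $0\le i<j\le N$. Choose disjoint open sets $U_{ij}\supset\gamma_{ij}$ of $M$ such that $U_{ij}\cap B_k=\emptyset$ for $k\ne i,j$.

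\begin{proposition}\label{conductivity}
There are a constant $\kappa>0$, smooth functions $s_W\ge\kappa$ on $M$ depending affinely on $W\in\mathcal K$, and smooth functions $\varphi_x$ depending linearly on $x\in\mathbb R^N$, with $\varphi_x=x_k$ near $B_k$ for $0\le k\le N$, such that for all $W\in\mathcal K$ and $x\in\mathbb R^N$:
\begin{enumerate}
\item $\int_Ms_W|d\varphi_x|^2\le W(x)+\frac r2|x|^2$;
\item $\int_Ms_W|dv|^2\ge W(x)$ whenever $v\in H$ equals $x_k$ on $B_k$ for $1\le k\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth function $\chi_{ij}\ge0$ on $M$, supported in $U_{ij}$ and positive on $\gamma_{ij}$. The capacity
\[
c_{ij}=\inf\Big\{\int_M\chi_{ij}|df|^2:\ f\in C^\infty(M),\ f=0\text{ near }B_i,\ f=1\text{ near }B_j\Big\}
\]
is positive. Indeed, $\chi_{ij}$ has a positive lower bound on a thin tube of segments parallel to $\gamma_{ij}$ and running from $B_i$ to $B_j$. Along each of them $f$ changes by $1$, so Cauchy--Schwarz and Fubini give a positive lower bound independent of $f$. After dividing $\chi_{ij}$ by $c_{ij}$ we may assume that $c_{ij}=1$. With $\kappa$ to be chosen, put
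\[
s_W=\kappa+\sum_{i<j}w_{ij}\chi_{ij}.
\]

For $\eta>0$, take competitors $f_{ij}$ in the infimum with $\int_M\chi_{ij}|df_{ij}|^2\le1+\eta$. Let $\theta_{ij}$ be a smooth function supported in $U_{ij}$ and equal to $1$ on $\supp\chi_{ij}$. Let $h_x$ be a smooth function, linear in $x$, that equals $x_k$ near $B_k$ for $0\le k\le N$. Define
\[
\varphi_x=h_x+\sum_{i<j}\theta_{ij}\big(x_i+(x_j-x_i)f_{ij}-h_x\big).
\]
Every term of the sum vanishes near every $B_k$, so $\varphi_x=x_k$ there. Where $\chi_{ij}>0$ we have $d\varphi_x=(x_j-x_i)\,df_{ij}$. Hence
\[
\int_Ms_W|d\varphi_x|^2\le(1+\eta)W(x)+\kappa\int_M|d\varphi_x|^2 .
\]
As $\mathcal K$ is bounded, (1) follows on choosing first $\eta$ and then $\kappa$ small.

If $v$ is smooth and equals $x_k$ near $B_k$ for $0\le k\le N$, then $\int_M\chi_{ij}|dv|^2\ge(x_i-x_j)^2$. This is trivial if $x_i=x_j$, and otherwise $(v-x_i)/(x_j-x_i)$ is a competitor for $c_{ij}=1$. Multiplying by $w_{ij}>0$ and summing gives (2) for such $v$. For general $v$, the function $v-\varphi_x$ has zero trace on the boundary of $M\setminus(B_0\cup\dots\cup B_N)$, and (2) follows by density.
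\end{proof}

By linearity in $x$, there is one open neighborhood $\mathcal O$ of $B_0\cup\dots\cup B_N$ on which $d\varphi_x=0$ for all $x$. We fix $\mathcal O$ together with $\kappa$, $s_W$ and $\varphi_x$.

\section{Prescribing the volume and the spectrum}\label{sec:metric}

In this section $\varepsilon>0$ is small, and $C$ denotes positive constants independent of $\varepsilon$, of $W\in\mathcal K$, and of the functions and vectors being estimated.

\subsection{The metric}

Let $\beta_0$ be the function equal to $1/\Vol(B_k)$ on $B_k$, $1\le k\le N$, and to $0$ elsewhere. Choose smooth functions $\beta,\psi\ge0$, depending on $\varepsilon$ and supported in $\mathcal O$, such that
\begin{gather}
\beta\ge\beta_0,\qquad\|\beta-\beta_0\|_{L^{n/2}}\le\varepsilon,\label{beta}\\
\int_M\psi=1,\qquad\int_M\psi u^2\le\varepsilon^{1+n/2}\int_M|du|^2\quad(u\in H).\label{psi}
\end{gather}
For $\beta$, cut off the constants $1/\Vol(B_k)$ just outside the balls. For $\psi$, fix a collar $\partial M\times[0,1]$ with coordinates $(y,\tau)$, and take a bump function of $\tau$ alone, supported in $0<\tau<\ell$, with $\int_M\psi=1$. The inequality $u(y,\tau)^2\le\tau\int_0^1|\partial_\tau u(y,\tau')|^2\,\mathrm d\tau'$ gives $\int_M\psi u^2\le C\ell\int_M|du|^2$ with $C$ independent of $\ell$, so it suffices to take $\ell$ small.

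For $W\in\mathcal K$ we define
\begin{equation}\label{metric}
g_W=\varepsilon\,\rho_W^{2/n}g_0,\qquad
\rho_W=\beta+(\varepsilon s_W)^{\frac n{n-2}}+t_W\psi,
\end{equation}
where $t_W$ is the number
\[
t_W=\varepsilon^{-n/2}V-\int_M\Big(\beta+(\varepsilon s_W)^{\frac n{n-2}}\Big).
\]
The last integral is at most $C$, so $0<t_W\le\varepsilon^{-n/2}V$ for small $\varepsilon$. Thus $\rho_W>0$, the metric $g_W$ is smooth, and
\begin{equation}\label{volume}
\Vol(M,g_W)=\varepsilon^{n/2}\int_M\rho_W=V .
\end{equation}

\subsection{Two inequalities}

For $u\in H$, let $Pu\in\mathbb R^N$ be the vector of the mean values of $u$ on $B_1,\dots,B_N$. The map $P$ is bounded, and it is onto because $P\varphi_x=x$. With $\sigma_W=\varepsilon^{-1}\rho_W^{(n-2)/n}$, put
\begin{align*}
Q_W(u)&=\varepsilon^{-n/2}\int_M|du|_{g_W}^2\,\mathrm dV_{g_W}=\int_M\sigma_W|du|^2,\\
R_W(u)&=\varepsilon^{-n/2}\int_Mu^2\,\mathrm dV_{g_W}-|Pu|^2=\int_M\rho_Wu^2-|Pu|^2 .
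\end{align*}
From \eqref{metric} we read off that
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_W\ge s_W\ge\kappa\ \text{ on }M,\qquad\sigma_W=s_W\ \text{ outside }\mathcal O,\\
\sigma_W\ge(C\varepsilon)^{-1}\ \text{ on }B_1\cup\dots\cup B_N .
\end{gathered}
\end{equation}

\begin{lemma}\label{estimates}
For all $u\in H$ and $W\in\mathcal K$,
\[
0\le R_W(u)\le C\varepsilon\,Q_W(u)\qquad\text{and}\qquad W(Pu)\le(1+C\sqrt\varepsilon)\,Q_W(u).
\]
\end{lemma}

\begin{proof}
Write $x=Pu$. By \eqref{sigma} and the Poincar\'e inequality,
\begin{equation}\label{poincare}
\int_M|du|^2\le C\,Q_W(u),\qquad\sum_{k=1}^N\|u-x_k\|_{H^1(B_k)}^2\le C\varepsilon\,Q_W(u).
\end{equation}
Now $R_W(u)$ is the sum of the three non-negative terms
\[
\sum_{k=1}^N\int_{B_k}\beta_0\,(u-x_k)^2,\qquad
\int_M\Big(\beta-\beta_0+(\varepsilon s_W)^{\frac n{n-2}}\Big)u^2,\qquad
t_W\int_M\psi u^2 .
\]
The coefficient of $u^2$ in the second term has $L^{n/2}$ norm at most $C\varepsilon$ by \eqref{beta}, so that term is at most $C\varepsilon\int_M|du|^2$ by the H\"older and Sobolev inequalities. The third is at most $V\varepsilon\int_M|du|^2$ by \eqref{psi}. By \eqref{poincare}, all three are at most $C\varepsilon\,Q_W(u)$.

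Next, extend the functions $(u-x_k)|_{B_k}$ to disjoint neighborhoods of the balls and add the extensions. By \eqref{poincare}, this gives $z\in H$ with $z=u-x_k$ on $B_k$ and $\int_Ms_W|dz|^2\le C\varepsilon\,Q_W(u)$. Proposition \ref{conductivity}(2) applies to $v=u-z$. Since $s_W\le\sigma_W$, it yields
\[
W(x)^{1/2}\le\Big(\int_Ms_W|du|^2\Big)^{1/2}+\Big(\int_Ms_W|dz|^2\Big)^{1/2}
\le(1+C\sqrt\varepsilon)\,Q_W(u)^{1/2}.
\]
Squaring gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $a\in\Lambda$ and $W\in\mathcal K$, let $q_{a,W}=Q_W-aR_W$. This is the form $q$ of Lemma \ref{reduction} for $g=g_W$ and $c=\varepsilon^{-n/2}$. By Lemma \ref{estimates},
\[
(1-C\varepsilon)\,Q_W\le q_{a,W}\le Q_W ,
\]
so $q_{a,W}$ is coercive for small $\varepsilon$. Put
\[
F_{a,W}(x)=\min\{q_{a,W}(u):Pu=x\}.
\]
The second inequality of Lemma \ref{estimates} bounds this minimum from below. For an upper bound take $u=\varphi_x$. Since $d\varphi_x=0$ on $\mathcal O$, \eqref{sigma} gives $Q_W(\varphi_x)=\int_Ms_W|d\varphi_x|^2$, and Proposition \ref{conductivity}(1) applies. We obtain
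\[
(1-C\sqrt\varepsilon)\,W(x)\le F_{a,W}(x)\le W(x)+\frac r2|x|^2 .
\]
Hence we can fix $\varepsilon$ so small that $\|F_{a,W}-W\|\le r/2$ for all $a\in\Lambda$ and $W\in\mathcal K$.

The functions $\rho_W$ and $\sigma_W$ depend continuously on $W$ in the uniform norm. By coercivity, for any $\delta>0$ we therefore have $(1-\delta)q_{a,W}\le q_{a,W'}\le(1+\delta)q_{a,W}$ once $W'$ is close to $W$. These inequalities pass to the minima, so $F_{a,W}$ is continuous in $W$.

Lemma \ref{stability} now provides $W\in\mathcal K$ with $\lambda_k(F_{a_k,W})=a_k$ for $1\le k\le N$, and Lemma \ref{reduction} turns this into $\lambda_k^{\mathcal D}(M,g_W)=a_k$. The metric $g_W$ is conformal to $g_0$, and its volume is $V$ by \eqref{volume}.
\end{proof}

\end{document}
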